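\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{float}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage[hidelinks]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf{1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}

\title{A Short Proof for Pricing Against a Moving Target}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller posts prices to a buyer whose value drifts, and sees only whether each price is accepted. Paes Leme, Sivan, Teng and Worah determined the optimal losses when the rate of drift is unknown and non-increasing, with average $\bar\eps$. The symmetric loss is $\tilde O(\bar\eps)$, and the revenue loss is $\tilde O(\bar\eps^{1/2})$ for adversarial values and $\tilde O(\bar\eps^{2/3})$ for stochastic values. We reprove these bounds with two short algorithms, each analyzed by telescoping sums. Neither algorithm uses a binary search subroutine or tests a guess of the rate. The two adversarial bounds turn out to hold for arbitrary rates.
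\end{abstract}

\section{Introduction}

We revisit the repeated posted-price problem of Paes Leme, Sivan, Teng and Worah \cite{PSTW}. The buyer's value moves a little at every step, the seller gets one bit of feedback per step, and her revenue is compared with the sum of the values. A price that is too high forfeits a whole sale. A price that is too low is accepted, so the seller gets no warning that it is too low.

When the seller knows how fast the value moves, she can locate it by binary search, price just below it for a while, and repeat. Most of the work in \cite{PSTW} goes into removing this knowledge. Their algorithms guess the rate, test the guess in random checking rounds, double it after a failed test and halve it after enough successes. The analysis then amortizes the loss of the doublings against that of the halvings. Our goal is a proof of the same theorem without this machinery.

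\paragraph{Motivation} An unknown rate is the realistic case, and it is also where the known proof is hardest to check. That proof needs non-increasing rates for the revenue loss. The simpler argument shows that against an adversary this assumption can be dropped.

Section~\ref{sec:setting} fixes the model, and Section~\ref{sec:results} gives the results and the ideas behind them.

\paragraph{Related Work} Regret in posted pricing goes back to Kleinberg and Leighton \cite{KL}. The closest work to ours is \cite{PSTW}. From it we take the model, the idea of checking the value at random times, and the two hard processes in the lower bound. Feng and Rezaeimoghadam \cite[Theorem 3.1]{FR} recently gave a short proof of total revenue loss $O((\sqrt{TV}+1)\log T)$ for values of total variation at most $V$. Their algorithm must be told $V$, so their result does not cover unknown rates. Like them, we keep a price margin so that each rejection can be charged to a movement of the value.

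Several of our ingredients are familiar elsewhere. Random prices with density $1/p$ are the minimax-regret solution to one-shot pricing \cite{BS}. Random exploration at many scales is used in non-stationary bandits \cite{AGO}. Tuning a parameter by an observed running total is the self-confident method of \cite{ACG}, and \cite{IHC} tunes a step size by the distance moved. Telescoping against a moving comparator is standard since \cite{Z}. Growing a step while the feedback repeats, and shrinking it when the feedback flips, is the rule of adaptive delta modulation \cite{J} and of Rprop \cite{RB}. Our proofs use none of the results of these papers.

\section{Setting}\label{sec:setting}

\paragraph{General setting.} At each step $t=1,\dots,T$ the buyer has a value $v_t\in[0,1]$. The seller posts $p_t\in[0,1]$ and observes $\sigma_t=\one\{v_t\ge p_t\}$. The values obey $|v_{t+1}-v_t|\le\eps_t$ for a fixed sequence of \emph{changing rates} $\eps_1,\dots,\eps_{T-1}\in[0,1]$, with average $\bar\eps$. The seller knows only $T$.

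In the \emph{adversarial} environment, $v_t$ may depend on everything that happened before step $t$. In the \emph{stochastic} environment, the values also satisfy Azuma's inequality:
\begin{equation}\label{eq:azuma}
\Pr\big[\,|v_t-v_s|>\eta\,\big]\le 2\exp\Big(-\frac{\eta^2}{2\sum_{r=s}^{t-1}\eps_r^2}\Big)\qquad\text{for all } s<t \text{ and } \eta>0.
\end{equation}
The main example in \cite{PSTW} is a \emph{martingale}: given the past, $v_{t+1}-v_t$ has an adaptively chosen distribution with mean zero. Their results are asserted for all processes satisfying Azuma's inequality, and we prove ours in that generality.

\paragraph{Loss metrics.} The \emph{symmetric loss} of step $t$ is $|v_t-p_t|$, and its \emph{revenue loss} is $v_t-p_t\sigma_t$. Both lie in $[0,1]$. The loss of an algorithm is the expected average over the $T$ steps.

Our algorithms may name any real price $x_t$, in which case the seller posts the nearest point of $[0,1]$. This increases neither loss, and she still learns whether $v_t\ge x_t$. We therefore treat $x_t$ as the posted price.

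\section{Our Results and Techniques}\label{sec:results}

As in \cite{PSTW}, $\tilde O(f)$ means $O(f)\,\mathrm{polylog}(1/\bar\eps)+o(1)$, where $o(1)$ refers to $T\to\infty$. It is convenient to set
\[
V=\sum_{t=1}^{T-1}\eps_t,\qquad W=1+V,\qquad \mu=\frac WT\le 1,\qquad L=\ln\frac e\mu .
\]
We have $\max\{\bar\eps,1/T\}\le\mu\le\bar\eps+1/T$. So for constants $0<a\le1$ and $b\ge0$,
\[
\mu^aL^b\le \bar\eps^{\,a}\ln^b(e/\bar\eps)+T^{-a}\ln^b(eT)=\tilde O(\bar\eps^{\,a}).
\]

\paragraph{Our results} We prove the following bounds for a seller who does not know the rates.
\begin{center}
\begin{tabular}{llll}
\hline
Loss and environment & Rates & Bound & Theorem\\
\hline
symmetric, adversarial & arbitrary & $O(\mu L)=\tilde O(\bar\eps)$ & \ref{thm:sym}\\
revenue, adversarial & arbitrary & $O(\mu^{1/2}L)=\tilde O(\bar\eps^{1/2})$ & \ref{thm:adv}\\
revenue, stochastic & non-increasing & $O(\mu^{2/3}L^{3/2}+LT^{-1/2})=\tilde O(\bar\eps^{2/3})$ & \ref{thm:sto}\\
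\hline
\end{tabular}
\end{center}
These imply the upper bounds of \cite[Theorems 6.1--6.4]{PSTW}. That paper assumes non-increasing rates in all three rows, and for arbitrary rates it obtains only symmetric loss $\tilde O(\bar\eps\log T)$. We have not tried to optimize the powers of $L$. Theorem~\ref{thm:lower} gives the matching lower bounds, which hold even for a fixed and known rate.

\paragraph{Our techniques}
\emph{Revenue loss.} The seller keeps one number, an \emph{anchor}, and moves it only when the feedback proves that the move is toward the value. The distance travelled by the anchor is therefore at most $W$. She usually prices $\delta$ below the anchor, and a rejection moves the anchor down by $\delta$. Occasionally she probes at a distance $\xi$ above it, with density $\delta/\xi$. This density makes the expected upward move proportional to the amount by which she is underpricing. Both kinds of error thus cost $1/\delta$ per unit of travel. Since she observes the travel, she can choose $\delta$ from it directly.

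\emph{Symmetric loss.} The price moves in the direction of the feedback, with steps that grow geometrically until the feedback flips. The steps sum to $O(W)$. Each large step keeps later steps large for a while, which makes long runs of equal feedback rare.

\paragraph{Comment on the stochastic lower bound.} The bound $\Omega(\eps^{2/3})$ of \cite{PSTW} needs one qualification. Its instance is a random walk, which leaves $[0,1]$ after about $\eps^{-2}$ steps. We prove the bound for every $T$ in the stochastic environment \eqref{eq:azuma}, and for $T\le\eps^{-2}$ when the values must be a martingale. For martingales in $[0,1]$ it is false as $T\to\infty$, because loss $O(T^{-1/3}\log T)$ is then achievable at any rate (Theorem~\ref{thm:mart}).

\section{Fixed and Known Changing Rate: Lower Bounds}\label{sec:lower}

One argument covers both environments for the revenue loss.

\begin{theorem}\label{thm:lower}
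Let $\eps_t=\eps\in(0,1]$ for all $t$. For every $T$, every randomized algorithm, even one that knows $\eps$, has worst-case
\begin{itemize}
\item[(a)] symmetric loss at least $\eps/2$;
\item[(b)] revenue loss $\Omega(\eps^{1/2})$ in the adversarial environment;
\item[(c)] revenue loss $\Omega(\eps^{2/3})$ in the stochastic environment, and $\Omega(\min\{\eps^{2/3},T^{-1/3}\})$ on martingales.
\end{itemize}
\end{theorem}

\begin{proof}
For (a), draw the values independently and uniformly from $\{0,\eps\}$.

For (b) and (c) we may assume $\eps\le2^{-15}$, since an instance for a smaller rate remains admissible. Define a random vector $X=(X_1,\dots,X_{2m})$ as follows. For (b), let $m=\lceil\eps^{-1/2}\rceil$ and $X_j=\pm j\eps$, with one fair sign for all $j$. For (c), let $m=\lceil\eps^{-2/3}\rceil$ and let $X$ be a simple random walk with step $\eps$. In both cases $X$ and $-X$ have the same law, $|X_j|\le1/8$, and
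\[
\Pr[X_j\le-1/(2m)]\ge 3/32\qquad\text{for } j>m.
\]
For (b) the last claim holds because $j\eps\ge1/m$. For (c) it follows from symmetry and the Paley--Zygmund inequality $\Pr[Z\ge\frac14\E Z]\ge\frac9{16}(\E Z)^2/\E Z^2$. Indeed, $Z=X_j^2$ has $\E Z=j\eps^2\ge m^{-2}$ and $\E Z^2\le3(\E Z)^2$.

\emph{One block.} Condition on the past and on the seller's random bits. Suppose the next $2m$ values are $z+X_j$ with $z\in[3/8,5/8]$, and call such a block \emph{central}. A rejection in it loses at least $1/4$. Let $q_j$ be the $j$-th price the seller posts in the block if all her earlier prices in the block are accepted.

If $q_j>z-1/(2m)$ for some $j>m$, then a rejection occurs with probability at least $3/32$. Otherwise, consider the event $\sum_{j>m}X_j\ge0$, which has probability at least $1/2$. On this event either a rejection occurs or the loss is at least $\sum_{j>m}(z+X_j-q_j)\ge1/2$. So a central block has expected total loss $\Omega(1)$.

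\emph{The instance.} Cut steps $2,\dots,T$ into blocks of length $2m$. Let $Y_1$ be uniform on $[0,1]$, and let $Y$ move by an independent copy of $X$ in each block. Put $v_t=\frac14+\mathrm{dist}(Y_t,\mathbb Z)$. Then $|v_t-v_s|\le|Y_t-Y_s|$, which gives the rate bound and, in case (c), also \eqref{eq:azuma}.

Each $v_t$ is uniform on $[1/4,3/4]$. Hence each complete block is central with probability at least $1/2$. Step $1$ also loses $\Omega(1)$, as $\E v_1=1/2$ and no price earns more than $9/32$ in expectation. The total loss is $\Omega(1+\lfloor (T-1)/(2m)\rfloor)=\Omega(T/m)$.

\emph{Martingales.} Replace $\eps$ by $\min\{\eps,T^{-1/2}/32\}$ and keep $v_1$ uniform on $[1/4,3/4]$. A block preceded by the value $z$ now follows $z+X$ if $z\in[3/8,5/8]$, and stays at $z$ otherwise. This is a martingale with $\E[(v_t-v_1)^2\mid v_1]\le T\eps^2\le2^{-10}$. With probability $1/4$ we have $|v_1-\frac12|\le\frac1{16}$. Given $v_1$, Chebyshev's inequality gives $|v_t-v_1|\le\frac1{16}$ with probability at least $3/4$. So each complete block is central with probability at least $3/16$, and the total loss is again $\Omega(T/m)$.
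\end{proof}

\section{Dynamic and Unknown Changing Rate: Upper Bounds}\label{sec:upper}

We start with the symmetric loss, for which a deterministic algorithm suffices.

\begin{theorem}\label{thm:sym}
For adversarial values and arbitrary unknown rates, Algorithm~\ref{alg:sym} has symmetric loss $O(\mu L)=\tilde O(\bar\eps)$.
\end{theorem}

A \emph{run} is a maximal interval of steps with the same feedback. We write $b_i$ for the last step size used in the $i$-th run, and set $b_0=1$.

\begin{algorithm}[H]
\caption{Tracking the value with growing steps}\label{alg:sym}
\begin{algorithmic}
\STATE $x_1\leftarrow0$
\FOR{$t=1,\dots,T$}
\STATE Post $x_t$. Let $s_t=+1$ if it is accepted and $s_t=-1$ otherwise.
\STATE If step $t$ begins run $i$, set $u_t\leftarrow a_i:=\max_{0\le j<i}\, b_j/(2(i-j))^2$. Otherwise set $u_t\leftarrow\frac54u_{t-1}$.
\STATE $x_{t+1}\leftarrow x_t+s_tu_t$
\ENDFOR
\end{algorithmic}
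\end{algorithm}

\begin{proof}
Let run $i$ start at step $t_i$ and have length $k_i$, so that $b_i=(5/4)^{k_i-1}a_i$. Let $V_i$ be the sum of $\eps_{t-1}$ over the steps $t$ of the run, with $\eps_0=0$. For every step $t$ of run $i$,
\begin{equation}\label{eq:run}
|v_t-x_t|+\sum_{t_i\le r<t}u_r\le b_{i-1}+V_i .
\end{equation}
To see this, note that $|v_t-x_t|=s_t(v_t-x_t)$. At $t=t_i>1$ the sign has just flipped, so this quantity is at most $b_{i-1}+\eps_{t-1}$. At $t=1$ it is at most $b_0$. From $t$ to $t+1$ within a run, it changes by at most $\eps_t-u_t$.

\emph{The step sizes have a small sum.} At the last step of run $i$, the sum in \eqref{eq:run} equals $4(b_i-a_i)$. Hence $b_i\le a_i+(b_{i-1}+V_i)/4$. Let $B=\sum_{i\ge0}b_i$. Since $\sum_ia_i\le B\sum_{d\ge1}(2d)^{-2}\le B/2$, summing over the runs gives $B-1\le B/2+(B+V)/4$. Thus $B\le4+V\le4W$.

\emph{Long runs are rare.} Let $K=\lceil1+2\log_{5/4}(2/\mu)\rceil=O(L)$. Let $i_1<i_2<\cdots$ be the runs longer than $K$. Put $i_0=0$ and $d_q=i_q-i_{q-1}$. The definition of $a_{i_q}$ gives
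\[
(5/4)^{k_{i_q}-1}=b_{i_q}/a_{i_q}\le(2d_q)^2\,b_{i_q}/b_{i_{q-1}} .
\]
Take logarithms, use $\ln(2d_q)\le\ln(2/\mu)+\mu d_q$, and sum over $q$:
\[
\ln(5/4)\sum_q(k_{i_q}-K)\le\sum_q\Big(\ln\frac{b_{i_q}}{b_{i_{q-1}}}+2\mu d_q\Big)\le\ln B+2\mu T\le6W .
\]
So only $O(W)$ steps come after the $K$-th step of their run, and each of them loses at most $1$. By \eqref{eq:run}, the other steps lose at most $K(B+V)\le5KW$ in total. The total loss is $O(WL)$.
\end{proof}

We turn to the revenue loss. In Algorithm~\ref{alg:rev}, $c_t$ is the anchor and $D_t$ is one plus the distance it has travelled.

\begin{algorithm}[H]
\caption{Pricing around an anchor for $n$ steps}\label{alg:rev}
\begin{algorithmic}
\STATE $c_1\leftarrow0$, \ $D_1\leftarrow1$
\FOR{$t=1,\dots,n$}
\STATE $\delta_t\leftarrow\sqrt{D_t/n}$
\STATE With probability $\delta_t\ln(1/\delta_t)$, \emph{probe}: draw $\xi\in[\delta_t,1]$ with density proportional to $1/\xi$, and post $x_t=c_t+\xi$. Otherwise post $x_t=c_t-\delta_t$.
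\STATE If a probe is accepted or a non-probe is rejected, set $c_{t+1}\leftarrow x_t$. Otherwise set $c_{t+1}\leftarrow c_t$.
\STATE $D_{t+1}\leftarrow D_t+|c_{t+1}-c_t|$
\ENDFOR
\end{algorithmic}
\end{algorithm}

Write $\Delta_t=|c_{t+1}-c_t|$. By construction $c_{t+1}$ lies between $c_t$ and $v_t$. So $c_t\in[0,1]$, $D_t\le t$ and $\delta_t\le1$, and the algorithm is well defined. Moreover,
\begin{equation}\label{eq:toward}
\Delta_t=|v_t-c_t|-|v_t-c_{t+1}|,\qquad\text{and either }\Delta_t=0\text{ or }\Delta_t\ge\delta_t .
\end{equation}
We will also use that, for any $w_1,\dots,w_n\in[0,1]$ and any $\tau\ge1$, the triangle inequality gives
\begin{equation}\label{eq:tele}
\sum_{t=\tau}^n\big(|w_t-c_t|-|w_t-c_{t+1}|\big)\le1+\sum_{t<n}|w_{t+1}-w_t| .
\end{equation}
The next lemma bounds the loss by the travel. It makes no assumption on the rates.

\begin{lemma}\label{lem:travel}
For every $\theta\in(0,1]$, the expected total revenue loss of Algorithm~\ref{alg:rev} is at most
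\[
n\theta+5\ln(e/\theta)\sqrt{n\,\E D_{n+1}} .
\]
\end{lemma}

\begin{proof}
Condition on the past and on $v_t$, and let $g_t=(v_t-c_t-\delta_t)_+$. There are three kinds of step.
\begin{itemize}
\item A probe loses at most $1$, and occurs with probability $\delta_t\ln(1/\delta_t)$.
\item A rejected non-probe loses at most $1=(c_t-c_{t+1})_+/\delta_t$.
\item An accepted non-probe loses at most $2\delta_t+g_t$.
\end{itemize}
The offset $\xi$ has density $\delta_t/\xi$ on $[\delta_t,1]$, and a probe is accepted exactly when $\xi\le v_t-c_t$. Therefore
\begin{equation}\label{eq:probe}
\E(c_{t+1}-c_t)_+=\int_{\delta_t}^{\delta_t+g_t}\xi\cdot\frac{\delta_t}{\xi}\,d\xi=\delta_tg_t .
\end{equation}
So the expected loss of step $t$ is at most $\delta_t\ln(1/\delta_t)+2\delta_t+\E\Delta_t/\delta_t$.

Now remove the conditioning and sum over $t$. We have $\delta_t\ln(1/\delta_t)\le\delta_t\ln(1/\theta)+\theta$ and $\sum_t\delta_t\le\sqrt{nD_{n+1}}$. Since $D_{t+1}\le2D_t$, we also have
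\[
\sum_t\frac{\Delta_t}{\delta_t}=\sqrt n\sum_t\frac{D_{t+1}-D_t}{\sqrt{D_t}}\le3\sqrt n\sum_t\big(\sqrt{D_{t+1}}-\sqrt{D_t}\big)\le3\sqrt{nD_{n+1}} .
\]
The total is at most $n\theta+(5+\ln(1/\theta))\,\E\sqrt{nD_{n+1}}$, and Jensen's inequality finishes the proof.
\end{proof}

\begin{theorem}\label{thm:adv}
For adversarial values and arbitrary unknown rates, Algorithm~\ref{alg:rev} with $n=T$ has revenue loss at most $9L\sqrt\mu=\tilde O(\bar\eps^{1/2})$.
\end{theorem}

\begin{proof}
By \eqref{eq:toward} and \eqref{eq:tele} with $w=v$, we have $D_{T+1}\le2+V\le2W$. Lemma~\ref{lem:travel} with $\theta=\mu$ bounds the average loss by $\mu+5L\sqrt{2\mu}\le9L\sqrt\mu$.
\end{proof}

The adversary could even see $x_t$ before choosing $v_t$. For $t\ge2$, define $g_t$ using $v_{t-1}-\eps_{t-1}$ in place of $v_t$. Then \eqref{eq:probe} holds with ``$\ge$'', and the bound on the average loss grows by at most $2\mu$.

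For stochastic values we use the same algorithm and the same lemma. The only new point is that the anchor travels less, because it ignores fluctuations much smaller than $\delta_t$.

\begin{theorem}\label{thm:sto}
Divide time into epochs $[2^k,2^{k+1})\cap[1,T]$ for $k\ge0$, and run Algorithm~\ref{alg:rev} afresh in each, with $n$ the length of the epoch. For stochastic values and unknown non-increasing rates, the revenue loss is $O(\mu^{2/3}L^{3/2}+LT^{-1/2})=\tilde O(\bar\eps^{2/3})$.
\end{theorem}

\begin{proof}
Fix an epoch of length $n$. Monotonicity gives $\eps_t\le V/t$, so every rate in the epoch is at most $\eps:=\min\{1,W/n\}$. Renumber its steps $1,\dots,n$, and set
\[
\rho=\eps^{2/3}\ge\mu,\qquad m=\lceil1/\rho\rceil\le2/\rho,\qquad\eta=3\rho\sqrt L .
\]

We compare the anchor with a copy of the value that is refreshed every $m$ steps. Let $w_1=v_1$. Let $w_{t+1}=v_t$ if $m$ divides $t$, and $w_{t+1}=w_t$ otherwise. Call step $t$ \emph{bad} if $|v_t-w_t|>\eta$, and let $N$ be the number of bad steps. Each $w_t$ equals $v_s$ for a fixed $s$ with $0\le t-s\le m$, and $m\eps^2\le2\rho^2$. By \eqref{eq:azuma}, a step is bad with probability at most $2e^{-9L/4}\le\mu^2\le\rho^2$. Hence $\E N\le n\rho^2$. The copy moves at most $n\rho$ times, each time by $|v_t-w_t|$, so
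\[
\sum_{t<n}|w_{t+1}-w_t|\le n\rho\eta+N .
\]

Let $\tau$ be the first step with $\delta_\tau\ge4\eta$, or $n+1$ if there is none. Then $D_\tau\le16n\eta^2+1$. For $t\ge\tau$ we claim that
\[
\Delta_t/2\le|w_t-c_t|-|w_t-c_{t+1}|+2\cdot\one\{t\text{ is bad}\}.
\]
This is clear if $\Delta_t=0$. It is also clear if $t$ is bad, since the right side is then at least $2-\Delta_t$. Otherwise \eqref{eq:toward} shows that $\Delta_t\ge\delta_t\ge4\eta$ and that the right side is at least $\Delta_t-2\eta$, which proves the claim. Summing with \eqref{eq:tele} gives
\[
D_{n+1}\le16n\eta^2+1+2(1+n\rho\eta+N)+4N,\qquad\text{so}\qquad\E D_{n+1}=O(1+n\rho^2L).
\]

Apply Lemma~\ref{lem:travel} with $\theta=\mu$ and use $n\rho\le n^{1/3}W^{2/3}$. The epoch loses at most
\[
n\mu+O\big(L\sqrt n+L^{3/2}n^{1/3}W^{2/3}\big).
\]
The $k$-th epoch has $n\le2^k\le T$, so these bounds sum to $W+O(L\sqrt T+L^{3/2}T^{1/3}W^{2/3})$. Dividing by $T$ proves the theorem.
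\end{proof}

The restarts preserve the adversarial guarantee up to a constant, since $D_{n+1}\le2W$ in every epoch. One algorithm therefore attains both revenue bounds without knowing its environment.

Finally, we show that the term $T^{-1/3}$ in Theorem~\ref{thm:lower}(c) cannot be removed. None of the preceding results depends on this.

\begin{theorem}\label{thm:mart}
If the values form a martingale in $[0,1]$, then Algorithm~\ref{alg:rev} with $n=T$ has revenue loss $O(T^{-1/3}\log (eT))$, whatever the rates.
\end{theorem}

\begin{proof}
Since $c_{t+1}$ lies between $c_t$ and $v_t$, we have $\Delta_t^2\le(v_t-c_t)^2-(v_t-c_{t+1})^2$. The martingale property gives $\E(v_{t+1}-c_{t+1})^2=\E(v_t-c_{t+1})^2+\E(v_{t+1}-v_t)^2$. Summing,
\[
\E\sum_t\Delta_t^2\le1+\sum_{t<T}\E(v_{t+1}-v_t)^2=1+\E(v_T-v_1)^2\le2 .
\]
Once $D_t\ge T^{1/3}$ we have $\delta_t\ge T^{-1/3}$, and so $\Delta_t\le T^{1/3}\Delta_t^2$ by \eqref{eq:toward}. Hence $\E D_{T+1}\le3T^{1/3}+1$. Now apply Lemma~\ref{lem:travel} with $\theta=1/T$.
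\end{proof}

\end{document}
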